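\documentclass{article}

\usepackage{geometry}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremIntro}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\scal}[2]{\left\langle #1,#2 \right\rangle}
\newcommand{\norme}[1]{\left\| #1 \right\|}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mC}{\mathcal{C}}
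\newcommand{\dbar}{\overline{\partial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oo}{\mathrm{o}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\step}[2]{\par\smallskip\noindent\textbf{Step #1 :} #2\par\smallskip}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A Direct Proof of the Continuity of HYM Connections \\ under Variations of the Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\E$ be a holomorphic vector bundle which is slope semi-stable for a balanced metric, with locally free graded object. Delloque proved that the Hermitian Yang--Mills connections attached to nearby metrics converge, at an explicit rate, to that of the graded object. We give a short proof by induction on a Jordan--H\"older filtration, using the Bochner formula and the maximum principle. It needs no Kuranishi slice, moment map, flow or Uhlenbeck compactness.

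The proof does not require $\E$ to be stable for any metric, and it applies unchanged to Gauduchon metrics. We also show that the rate holds exactly for those norms of the original statement in which elliptic estimates are valid.
\end{abstract}

\section{Introduction}

By the Kobayashi--Hitchin correspondence \cite{Don85,UY,LY}, a slope polystable holomorphic vector bundle carries a Hermitian Yang--Mills (HYM) connection. The correspondence treats one metric of the base at a time. It does not say what becomes of the connection when this metric approaches a wall on which the bundle is only semi-stable. Clarke and Tipler \cite{CT}, and then Delloque \cite{Del24}, answered this question when the graded object on the wall is locally free. The aim of this paper is to give a simpler proof of Delloque's theorem.

Let $X$ be a compact connected complex manifold of dimension $n \geq 2$. We represent a Hermitian metric $\omega$ by the positive form $\Theta = \omega^{n-1}/(n-1)!$. It is \textit{balanced} if $d\Theta = 0$ and \textit{Gauduchon} if $\partial\dbar\Theta = 0$. Only the second, weaker, condition will be used. It suffices to define the degree and the slope of a torsion-free coherent sheaf,
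$$
\deg_\Theta(\mS) = \int_X c_1(\det\mS) \wedge \Theta, \qquad \mu_\Theta(\mS) = \frac{\deg_\Theta(\mS)}{\rk(\mS)},
$$
where $c_1$ is the Chern form of any Hermitian metric. Stability, semi-stability and polystability are then defined as usual. A semi-stable bundle $\E$ has a Jordan--H\"older filtration, whose quotients are torsion-free, stable and of slope $\mu_\Theta(\E)$. Their direct sum is the graded object $\Gr_\Theta(\E)$, and its double dual does not depend on the filtration. One calls $\E$ \textit{sufficiently smooth} when $\Gr_\Theta(\E)$ is locally free for some filtration.

Fix a Hermitian metric $h$ on the smooth bundle $E$ underlying $\E$. An integrable Dolbeault operator $\dbar$ on $E$, or its Chern connection $\nabla = \partial + \dbar$, is \textit{$\Theta$-HYM} if
$$
\ii F_\nabla \wedge \Theta = c\,\Vol_\Theta\,\Id_E
$$
for a constant $c$, where $\Vol_\Theta = \omega^n/n!$. We measure connections in one of the norms
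\begin{equation}\label{EQ:norms}
A = \mC^{k,\alpha} \quad (k \geq 1,\ 0 < \alpha < 1), \qquad A = L^p_k \quad (1 < p < \infty,\ k - 2n/p > 1),
\end{equation}
and we write $A'$ for the same norm with $k - 1$ in place of $k$.

If $\eps$ is a real $\partial\dbar$-closed $(n-1,n-1)$-form, $\norme{[\eps]}$ is the norm of its class in the finite dimensional Aeppli cohomology group. When $d\eps = 0$, the Aeppli class is a linear function of the Dolbeault class. The statement below thus remains true with the Dolbeault class, which is the one used in \cite{Del24}. It is proved as Theorem \ref{THE:main}.

\begin{theoremIntro}\label{THE:1}
Let $\E$ be semi-stable and sufficiently smooth for a Gauduchon metric $\Theta_0$. Let $\dbar_0$ be a $\Theta_0$-HYM operator on $(E,h)$ with $(E,\dbar_0) \cong \Gr_{\Theta_0}(\E)$. To every Gauduchon metric $\Theta_\eps = \Theta_0 + \eps$ which is $\mC^0$-close to $\Theta_0$ and makes $\E$ semi-stable, one can attach an $h$-unitary connection $\nabla_\eps = \partial_\eps + \dbar_\eps$ in such a way that:
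\begin{enumerate}
\item $\nabla_\eps$ is $\Theta_\eps$-HYM.
\item $\Gr_{\Theta_\eps}(\E)$ is locally free and isomorphic to $(E,\dbar_\eps)$. Thus $(E,\dbar_\eps) \cong \E$ when $\E$ is $\Theta_\eps$-stable.
\item For each norm $A$ in (\ref{EQ:norms}), as $\norme{\eps}_{A'} \rightarrow 0$,
$$
\norme{\dbar_\eps - \dbar_0}_A = \OO\!\left(\norme{\eps}_{A'} + \sqrt{\norme{[\eps]}}\right),
$$
and likewise for $\partial_\eps - \partial_0$ and $\nabla_\eps - \nabla_0$. Moreover, $\nabla_\eps \rightarrow \nabla_0$ in $\mC^\infty$ when $\eps \rightarrow 0$ in $\mC^\infty$.
\end{enumerate}
\end{theoremIntro}

The global continuity statement follows at once (Theorem \ref{THE:continuity} below).

\begin{theoremIntro}\label{THE:2}
On the set of Gauduchon metrics $\Theta$ for which $\E$ is semi-stable and sufficiently smooth, the unitary gauge class of the $\Theta$-HYM connection of $\Gr_\Theta(\E)$ depends continuously on $\Theta$, for the $\mC^\infty$ topologies.
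\end{theoremIntro}

For balanced metrics, these are \cite[Theorems 4.8 and 4.9]{Del24}. The first is stated there under the additional hypothesis that $\E$ is stable for some metric, and the Gauduchon case is raised there as a question.

The statement in \cite{Del24} also lists the endpoint norms $\mC^k$ and $\mC^{k,1}$, and it does not exclude $p = 1$ or $p = \infty$. For all of these the bound in the third point is false, already for a line bundle on a torus (Proposition \ref{PRO:endpoint}). The discrepancy comes from the proof of \cite[Proposition 4.2]{Del24}, where the Laplacian is inverted in such norms. Theorem \ref{THE:1} therefore covers every norm of the original statement for which the bound is true. It does give the bound for $A = \mC^k$ if $\eps$ is measured in $\mC^{k-1,\alpha}$, for any $\alpha > 0$.

Clarke and Tipler \cite{CT} treated K\"ahler metrics and graded objects with abelian automorphism group. Delloque's proof perturbs the Kuranishi slice, estimates the resulting moment map with the Hilbert--Mumford criterion, and runs the moment map flow. The flow is controlled through the Donaldson functional and Simpson's properness estimate, and the limit is identified by a theorem of Buchdahl and Schumacher \cite{BS}. The slice method is extended in \cite{Del25} to polynomial equations in the curvature, which our argument does not address. More recently, Klemyatin \cite{Kle} used Uhlenbeck compactness along paths of K\"ahler metrics for which $\E$ is stable, and indicated partial extensions to the non-K\"ahler case. His main theorem needs no sufficient smoothness. It gives subsequential convergence away from an analytic set, without a rate.

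Our method is to estimate the solutions rather than construct them. The sheaf $\V = \Gr_{\Theta_\eps}(\E)$ is an iterated extension of the stable factors of $\Gr_{\Theta_0}(\E)$, and it has a HYM metric. This is a bare existence statement, with no uniformity in $\eps$. By linear algebra and linear Hodge theory, we choose a smooth isomorphism from $E$ to $\V$ in which the holomorphic structure is $\dbar_0 + \gamma$, with $\gamma$ strictly upper triangular and co-closed, and in which the HYM metric $H$ is the identity on average. The main point is that $\gamma$ is then automatically small: one integration by parts bounds each column of $\gamma$ in terms of the preceding ones. The maximum principle for $\tr(H) - \log\det(H)$ shows next that $H$ is uniformly close to the identity. The rate follows from the Chern--Weil formula and elliptic estimates.

Several ingredients are borrowed. Comparing two connections through a normalised holomorphic map goes back to Donaldson \cite{Don83,Don85}, and the differential inequalities for $\tr(H)$ and $\log\det(H)$ are classical \cite{Don85,UY,Sim}. The co-closed gauge is Kuranishi's; see \cite{BS,ST} for its use in this context. The square root comes from second fundamental forms, as it does in \cite[Proposition 4.4]{Del24}. Proposition \ref{PRO:graded} plays the role of the results of \cite[Section 3.4]{Del24} and is related to \cite[Theorem 2]{BS}. No result of \cite{BS,CT,Del24,Del25,Kle} is used in the proofs.

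\section{Generalities about Gauduchon metrics and elliptic estimates}

This section lists the classical results on which we rely.

\subsection{Curvature formulas}

A positive $(n-1,n-1)$-form $\Theta$ determines $\omega$, pointwise and smoothly \cite{Mic}. Define $\Lambda_\Theta$ on $(1,1)$-forms by $(\Lambda_\Theta\alpha)\Vol_\Theta = \alpha \wedge \Theta$, and set $L_\Theta = \ii\Lambda_\Theta\partial\dbar$ on functions. This operator is elliptic, and $L_\Theta u \geq 0$ at a minimum of $u$. We assume that $\Theta$ is Gauduchon, so that $\int_X (L_\Theta u)\Vol_\Theta = 0$ for all $u$.

\begin{proposition}[Kobayashi--Hitchin correspondence \cite{LY,LT}]\label{PRO:KH}
A $\Theta$-polystable vector bundle $\V$ has a Hermitian metric whose Chern connection is $\Theta$-HYM, with constant $c = 2\pi\mu_\Theta(\V)/\Vol_\Theta(X)$. Two such metrics differ by a holomorphic automorphism of $\V$.
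\end{proposition}

Write $K = \ii\Lambda_\Theta F$ for the mean curvature of a Chern connection. For a holomorphic map $f : \mathcal{W} \rightarrow \V$ between Hermitian holomorphic bundles, the \textit{Bochner formula} \cite[Chapter III]{Kob} reads
\begin{equation}\label{EQ:Bochner}
L_\Theta|f|^2 = |\nabla f|_\Theta^2 - \tr\big(f^*(K_\V f - fK_{\mathcal{W}})\big).
\end{equation}
We also need a variant. If $\nabla$ is HYM, then $\Lambda_\Theta(\partial\dbar + \dbar\partial) = 0$ on sections of $\End(E)$. For such a section $s$, the equation $\Lambda_\Theta\dbar\partial s = 0$ therefore implies $L_\Theta|s|^2 = |\nabla s|^2_\Theta$. By integration,
\begin{equation}\label{EQ:kernel}
\ker(\ii\Lambda_\Theta\dbar\partial) = \ker(\nabla) \quad \textrm{on } \Omega^0(X,\End(E)).
\end{equation}

Let $\mS$ be a saturated sub-sheaf of a Hermitian holomorphic bundle. The orthogonal projection $P$ onto $\mS$, defined outside an analytic subset, is of class $L^2_1$ and satisfies the \textit{Chern--Weil formula}
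\begin{equation}\label{EQ:CW}
2\pi\deg_\Theta(\mS) = \int_X \tr(P\,\ii F) \wedge \Theta - \int_X |\dbar P|^2_\Theta\,\Vol_\Theta.
\end{equation}
See \cite[Lemma 3.2]{Sim}, and \cite{Bru} for Gauduchon metrics.

\subsection{Inequalities}

Fix a Hermitian bundle with a unitary connection $\nabla$. Let $B$ be a norm $\mC^{l,\alpha}$ or $L^p_l$ with $l \geq 0$, $0 < \alpha < 1$ and $1 < p < \infty$, and let $B + d$ be the same norm with $d$ more derivatives. The following estimates hold for smooth sections; see for instance \cite[Chapter 13]{Tay}.

If $D$ is an elliptic operator of order $d$ with smooth coefficients, then
\begin{equation}\label{EQ:elliptic}
\norme{v}_{B + d} \leq C\left(\norme{Dv}_B + \norme{v}_{L^1}\right),
\end{equation}
and the last term can be dropped when $v$ is $L^2$-orthogonal to $\ker(D)$. If $\Pi$ is the $L^2$-orthogonal projection onto parallel sections, the Poincar\'e and Gagliardo--Nirenberg inequalities are
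\begin{equation}\label{EQ:PGN}
\norme{v - \Pi v}_{L^1} \leq C\norme{\nabla v}_{L^1}, \qquad \norme{\nabla v}^2_{L^{2p}} \leq C\norme{v}_{\mC^0}\norme{v}_{L^p_2}.
\end{equation}
Suppose finally that $B$ dominates $\mC^0$. Then products are continuous for $B$. If $\Phi$ is a smooth fibre-preserving map, defined near the zero section and vanishing on it, Moser's inequality gives
\begin{equation}\label{EQ:Moser}
\norme{\Phi(v)}_B \leq C\norme{v}_B \quad \textrm{whenever $\norme{v}_{\mC^0}$ is small enough.}
\end{equation}

\section{Graded objects for nearby metrics}

From here to the end of Subsection \ref{SEC:conclusion}, $\E$, $\Theta_0$ and $\dbar_0$ are as in Theorem \ref{THE:1}, and $r = \rk(\E)$. Fix a Jordan--H\"older filtration $0 = \F_0 \subset \cdots \subset \F_m = \E$ for $\Theta_0$ with locally free quotients $\G_j = \F_j/\F_{j-1}$. By uniqueness in Proposition \ref{PRO:KH}, there is an orthogonal $\nabla_0$-parallel splitting
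$$
E = G_1 \oplus \cdots \oplus G_m, \qquad (G_j,\dbar_0) \cong \G_j.
$$

Let $U$ be the set of $\eps$ with $\norme{\eps}_{\mC^0} < \delta$ such that $\Theta_\eps$ is a Gauduchon metric for which $\E$ is semi-stable. The number $\delta > 0$ will be decreased finitely many times. A subscript $\eps$ stands for $\Theta_\eps$, and norms and adjoints on $X$ refer to $\Theta_0$ unless otherwise indicated. Constants $C$ do not depend on $\eps$. We write $\oo(1)$ for a quantity bounded by a function of $\norme{\eps}_{\mC^0}$ which tends to $0$ at $0$.

For a torsion-free sheaf $\mS$, set
$$
\ell_\eps(\mS) = \rk(\mS)\mu_\eps(\E) - \deg_\eps(\mS).
$$
This is additive in exact sequences and affine in $\eps$. Since $\ell_0(\F_j) = 0$, there is a fixed closed real $(1,1)$-form $\rho$ such that, on $U$,
\begin{equation}\label{EQ:kappa}
0 \leq \kappa(\eps) := \sum_{j=1}^m \ell_\eps(\F_j) = \int_X \rho \wedge \eps \leq C\min\left(\norme{[\eps]},\norme{\eps}_{\mC^0}\right).
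\end{equation}

\begin{lemma}\label{LEM:gap}
There is an $\eta > 0$ with the following property. If $\mT \subset \G_j$ is a non-zero coherent sub-sheaf, then either $\ell_0(\mT) \geq \eta$, or $\ell_0(\mT) = 0$ and $\mT = \G_j$ outside an analytic set of codimension at least $2$.
\end{lemma}
\begin{proof}
Suppose that $\rk(\mT) < \rk(\G_j)$. Saturating $\mT$ does not increase $\ell_0(\mT)$, so we assume it saturated, with projection $P$. Since $\G_j$ is HYM, (\ref{EQ:CW}) gives $2\pi\ell_0(\mT) = \norme{\dbar_0P}^2_{L^2}$. Since $\G_j$ is stable, the kernel of $\dbar_0^*\dbar_0$ on $\End(G_j)$ is $\C\,\Id$. If $\lambda_1$ is the first positive eigenvalue of this operator, then
$$
2\pi\ell_0(\mT) \geq \lambda_1\inf_{z \in \C}\norme{P - z\Id}^2_{L^2} \geq \frac{\lambda_1}{2}\Vol_0(X),
$$
because both $0$ and $1$ are eigenvalues of $P$ almost everywhere.

If the ranks are equal, then $\ell_0(\mT) = \int_Z \Theta_0$, where $Z$ is the effective divisor of the map $\det\mT \rightarrow \det\G_j$. If $Z = 0$, we are in the second case of the statement. Otherwise, Lelong's lower bound for the volume of an analytic set in a ball centred on it \cite[Chapter III]{Dem}, applied in a finite atlas, bounds $\int_Z \Theta_0$ from below by a positive constant depending only on $(X,\Theta_0)$.
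\end{proof}

\begin{proposition}\label{PRO:graded}
If $\delta$ is small enough and $\eps \in U$, the graded object $\V$ of any Jordan--H\"older filtration of $\E$ for $\Theta_\eps$ has a filtration $0 = \V_0 \subset \cdots \subset \V_m = \V$ with $\V_j/\V_{j-1} \cong \G_j$. In particular, $\V$ is locally free and the $\V_j$ are sub-bundles.
\end{proposition}
\begin{proof}
Let $\mS$ be a term of the filtration for $\Theta_\eps$. It is saturated and $\ell_\eps(\mS) = 0$. Formula (\ref{EQ:CW}) for $\Theta_\eps$, in the fixed bundle $(\E,h)$, shows that its projection satisfies $\norme{\dbar_\E P}_{L^2} \leq C$. Subtracting the formulas (\ref{EQ:CW}) for $\Theta_0$ and $\Theta_\eps$ then gives
$$
\ell_0(\mS) = \ell_0(\mS) - \ell_\eps(\mS) \leq C\norme{\eps}_{\mC^0} < \eta,
$$
with $C$ independent of $\mS$. Set $\mS_j = \mS \cap \F_j$ and $\mT_j = \mS_j/\mS_{j-1} \subset \G_j$. As $\sum_j \ell_0(\mT_j) = \ell_0(\mS) < \eta$, Lemma \ref{LEM:gap} shows that each non-zero $\mT_j$ equals $\G_j$ outside codimension $2$.

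We claim that $\mT_j \in \{0,\G_j\}$. If this holds for all indices $i < j$, then $\F_j/\mS_{j-1}$ is locally free, being an iterated extension of $\G_j$ and the $\G_i/\mT_i$ for $i < j$. The sheaf $\mT_j$ is the kernel of the map from this bundle to the torsion-free sheaf $\E/\mS$, so it is reflexive. A map of reflexive sheaves which is an isomorphism outside codimension $2$ is an isomorphism \cite[Chapter V]{Kob}, and the claim follows.

Now let $(\mS^a)_a$ be the whole filtration, and set $\V_j = \bigoplus_a \mS^a_j/\mS^{a-1}_j \subset \V$. Then
$$
\V_j/\V_{j-1} = \bigoplus_a \mS_j^a/(\mS_j^{a-1} + \mS_{j-1}^a) = \bigoplus_a \mT^a_j/\mT^{a-1}_j \cong \G_j,
$$
because the increasing sequence $(\mT_j^a)_a$ passes from $0$ to $\G_j$ in a single jump.
\end{proof}

\section{Analytic estimates}

For $\eps \in U$, let $\V = (V,\dbar_V)$ be as in Proposition \ref{PRO:graded}. It is a $\Theta_\eps$-polystable bundle of slope $\mu_\eps(\E)$, and we equip it with any $\Theta_\eps$-HYM metric. The constant of this metric is
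$$
c_\eps = \frac{2\pi\mu_\eps(\E)}{\Vol_\eps(X)} = c_0 + \OO(\norme{\eps}_{\mC^0}).
$$

\subsection{A triangular gauge}

Set $E_j = G_1 \oplus \cdots \oplus G_j$, and let $P_j$ be the orthogonal projection onto $E_j$. Let $\Pi$ be the $L^2$-orthogonal projection onto the space of $\nabla_0$-parallel endomorphisms of $E$. This space is an algebra, closed under adjoints, which contains the $P_j$. Hence $\Pi(v^*) = \Pi(v)^*$, and $\Pi(avb) = a\Pi(v)b$ when $a$ and $b$ are parallel.

\begin{lemma}\label{LEM:gauge}
There is a smooth isomorphism $f : E \rightarrow V$, mapping each $E_j$ onto $\V_j$, such that
$$
\gamma = f^{-1} \circ \dbar_V \circ f - \dbar_0 \qquad \textrm{and} \qquad H = f^*f
$$
have the following properties: $\gamma$ is strictly block upper triangular, $\dbar_0^*\gamma = 0$ and $\Pi H = \Id$.
\end{lemma}
\begin{proof}
A smooth splitting of the filtration $(\V_j)$, together with the isomorphisms $\V_j/\V_{j-1} \cong \G_j$, gives an $f$ for which $\gamma$ is strictly upper triangular. Let $v$ be an endomorphism whose blocks lie on the $d$-th superdiagonal, with $d \geq 1$. Replacing $f$ by $f(\Id + v)$ replaces $\gamma$ by
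$$
(\Id + v)^{-1}(\gamma + \gamma v + \dbar_0v).
$$
This adds $\dbar_0v$ to the $d$-th superdiagonal of $\gamma$ and does not change the earlier ones. By the Hodge decomposition, we can choose $v$ so that the $d$-th superdiagonal becomes co-closed. Doing so for $d = 1,\ldots,m-1$ gives $\dbar_0^*\gamma = 0$.

The parallel Hermitian endomorphism $\Pi H$ is positive definite. Indeed, if $Q$ is its spectral projection for an eigenvalue $\lambda$, then $Q$ is parallel, so $\lambda\norme{Q}_{L^2}^2 = \scal{H}{Q}_{L^2} > 0$. Take the block Cholesky factorisation $\Pi H = T^*T$, where $T$ is block upper triangular with positive definite Hermitian diagonal blocks. It is unique, hence invariant under parallel transport, so $T$ is parallel. Replacing $f$ by $fT^{-1}$ gives $\Pi H = \Id$. It replaces $\gamma$ by $T\gamma T^{-1}$, which is still strictly upper triangular and co-closed.
\end{proof}

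Fix such an $f$. Let $\nabla$ be the connection on $\Hom(E,V)$ induced by $\nabla_0$ and the Chern connection of $\V$, and let $\dbar$ be its $(0,1)$-part. The definition of $\gamma$, the integrability of $\dbar_V$ and the condition $\Pi H = \Id$ give
\begin{equation}\label{EQ:basic}
\dbar f = f\gamma, \qquad \dbar_0\gamma + \gamma \wedge \gamma = 0, \qquad \norme{f}_{L^2}^2 = r\Vol_0(X).
\end{equation}
Let $\partial_\gamma + \dbar_\gamma = \nabla_0 + \gamma - \gamma^*$ be the Chern connection of $(\dbar_0 + \gamma,h)$, and let $K_\gamma$ be its mean curvature for $\Theta_\eps$. The pull-back of the metric of $\V$ is $h(H\cdot,\cdot)$, so the HYM equation reads
\begin{equation}\label{EQ:HYM}
K_\gamma + \ii\Lambda_\eps\dbar_\gamma(H^{-1}\partial_\gamma H) = c_\eps\Id.
\end{equation}

\subsection{Smallness of $\gamma$ and of $H - \Id$}

The next proposition is the heart of the proof. No bound on $\gamma$ is known beforehand.

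\begin{proposition}\label{PRO:induction}
We have $\norme{\gamma}_{\mC^1} \leq C\norme{\gamma}_{L^2} = \oo(1)$ and $\norme{H - \Id}_{L^1} = \oo(1)$.
\end{proposition}
\begin{proof}
Set $f_j = fP_j$ and $\gamma_j = \gamma P_j$. We prove by induction on $j$ that
\begin{equation}\label{EQ:induction}
\norme{\gamma_j}_{\mC^1} + \norme{\nabla f_j}_{L^2} + \norme{f_j^*f_j - P_j}_{L^1} = \oo(1).
\end{equation}
All terms vanish for $j = 0$. Assume (\ref{EQ:induction}) for $j - 1$.

\step{1}{The $j$-th column $\beta = \gamma_j - \gamma_{j-1}$ is small.}

By triangularity, $\beta = P_{j-1}\beta$. Multiplying our equations on the right by the parallel projection $P_j - P_{j-1}$, we get
$$
\dbar_0\beta = -\gamma_{j-1} \wedge \beta, \qquad \dbar_0^*\beta = 0, \qquad \dbar(f_j - f_{j-1}) = f_{j-1}\beta.
$$
The first two equations are \textit{linear} in $\beta$. The estimate (\ref{EQ:elliptic}) for $\dbar_0 + \dbar_0^*$ gives
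$$
\norme{\beta}_{\mC^{1,1/2}} \leq C\norme{\gamma_{j-1}}_{\mC^1}\norme{\beta}_{\mC^1} + C\norme{\beta}_{L^2}.
$$
Since $\norme{\gamma_{j-1}}_{\mC^1} = \oo(1)$, it follows that
\begin{equation}\label{EQ:column}
\norme{\beta}_{\mC^1} \leq C\norme{\beta}_{L^2}.
\end{equation}
As $\dbar_0^*\beta = 0$, the Leibniz rule gives $|\dbar^*(f_{j-1}\beta)| \leq C|\nabla f_{j-1}||\beta|$ pointwise. We integrate by parts, using the third equation and the bound on $\norme{f}_{L^2}$:
\begin{align*}
\norme{\beta}^2_{L^2} & = \norme{f_{j-1}\beta}_{L^2}^2 + \scal{(P_{j-1} - f_{j-1}^*f_{j-1})\beta}{\beta}_{L^2}\\
& = \scal{f_j - f_{j-1}}{\dbar^*(f_{j-1}\beta)}_{L^2} + \scal{(P_{j-1} - f_{j-1}^*f_{j-1})\beta}{\beta}_{L^2}\\
& \leq C\norme{\nabla f_{j-1}}_{L^2}\norme{\beta}_{\mC^0} + \norme{f_{j-1}^*f_{j-1} - P_{j-1}}_{L^1}\norme{\beta}^2_{\mC^0}\\
& \leq \oo(1)\norme{\beta}_{L^2} + \oo(1)\norme{\beta}_{L^2}^2 \quad \textrm{by (\ref{EQ:column}) and the induction hypothesis.}
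\end{align*}
Thus $\norme{\beta}_{L^2} = \oo(1)$, and $\norme{\gamma_j}_{\mC^1} = \oo(1)$ by (\ref{EQ:column}).

\step{2}{The map $f_j$ is almost parallel.}

The restriction of $f$ is a holomorphic map from $(E_j,\dbar_0 + \gamma_j,h)$ to $\V$. The Chern connection of its source is $\nabla_0 + \gamma_j - \gamma_j^*$. By Step 1, the mean curvature of this connection for $\Theta_\eps$ is $c_0\Id + \oo(1) = c_\eps\Id + \oo(1)$, uniformly on $X$. So (\ref{EQ:Bochner}) gives
\begin{equation}\label{EQ:subsolution}
L_\eps|f_j|^2 \geq |\nabla f_j - f_j(\gamma_j - \gamma_j^*)|^2_\eps - \oo(1)|f_j|^2.
\end{equation}
The left-hand side has zero integral against $\Vol_\eps$. Since $\norme{f_j}_{L^2} \leq C$ and $\norme{\gamma_j}_{\mC^0} = \oo(1)$, we obtain $\norme{\nabla f_j}_{L^2} = \oo(1)$. Finally, $\Pi(f_j^*f_j) = P_j(\Pi H)P_j = P_j$, so the Poincar\'e inequality in (\ref{EQ:PGN}) yields
$$
\norme{f_j^*f_j - P_j}_{L^1} \leq C\norme{\nabla_0(f_j^*f_j)}_{L^1} \leq C\norme{f_j}_{L^2}\norme{\nabla f_j}_{L^2} = \oo(1).
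$$
This proves (\ref{EQ:induction}). The proposition follows from the case $j = m$ and from (\ref{EQ:column}), summed over the columns.
\end{proof}

\begin{proposition}\label{PRO:uniform}
We have $\norme{H - \Id}_{\mC^0} = \oo(1)$.
\end{proposition}
\begin{proof}
Let $\lambda_1,\ldots,\lambda_r$ be the eigenvalues of $H$, and consider the smooth function
$$
u = \tr(H) - \log\det(H) - r = \sum_{i=1}^r (\lambda_i - \log\lambda_i - 1) \geq 0.
$$
It is small exactly where $H$ is close to $\Id$, so we must show that $M = \max_X u$ is $\oo(1)$.

By (\ref{EQ:subsolution}) for $j = m$, we have $L_\eps\tr(H) \geq -\oo(1)\tr(H)$. The trace of (\ref{EQ:HYM}) gives $L_\eps\log\det(H) = \tr(K_\gamma) - rc_\eps = \oo(1)$. Also, $\tr(H) \leq 2(u + r)$ because $\log\lambda \leq \lambda/2$. Hence $L_\eps u \geq -\tau(1 + M)$ for a non-negative number $\tau = \oo(1)$.

The elliptic operator $1 - L_\eps$ has index zero and is injective by the maximum principle, so it is invertible. Fix $p > 2n$. Since $L_\eps - L_0 : L^p_2 \rightarrow L^p$ has norm $\OO(\norme{\eps}_{\mC^0})$, the inverse is bounded from $L^p$ to $L^p_2 \subset \mC^0$ uniformly in $\eps$. Let $v$ solve $(1 - L_\eps)v = u + \tau(1 + M)$. Then $(1 - L_\eps)(v - u) \geq 0$, so $u \leq v$ by the maximum principle. Therefore,
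$$
\frac{M}{1 + M} \leq C\norme{\frac{u}{1 + M}}_{L^p} + C\tau.
$$
The function $u/(1 + M)$ lies between $0$ and $\min(1,u)$, and $u \rightarrow 0$ in measure by Proposition \ref{PRO:induction}. The right-hand side is thus $\oo(1)$, and so is $M$.
\end{proof}

\subsection{Bounds on the norms of $\gamma$ and $H - \Id$}

\begin{proposition}\label{PRO:gamma}
For every $l \geq 0$, we have $\norme{\gamma}_{\mC^l} \leq C_l\sqrt{\kappa(\eps)}$.
\end{proposition}
\begin{proof}
Let $Q_j$ be the projection onto $E_j$ which is orthogonal for $h(H\cdot,\cdot)$. By Proposition \ref{PRO:uniform}, this metric is uniformly equivalent to $h$, and $\norme{Q_j - P_j}_{\mC^0} = \oo(1)$. The bundles $\V_j$ and $\F_j$ are both iterated extensions of $\G_1,\ldots,\G_j$, so they have the same degree. Formula (\ref{EQ:CW}) in the HYM bundle $\V$ then gives
$$
\norme{\dbar_\gamma Q_j}^2_{L^2} \leq C\ell_\eps(\F_j) \leq C\kappa(\eps).
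$$
Now $\dbar_\gamma Q_j = \dbar_0Q_j + [\gamma,Q_j]$, and the first term is orthogonal to $\gamma$ because $\dbar_0^*\gamma = 0$. By triangularity, $[\gamma,P_j] = -P_j\gamma(\Id - P_j)$. Hence
$$
-\scal{\dbar_\gamma Q_j}{\gamma}_{L^2} = \norme{P_j\gamma(\Id - P_j)}^2_{L^2} + \oo(1)\norme{\gamma}^2_{L^2}.
$$
Every non-zero block of $\gamma$ occurs in some $P_j\gamma(\Id - P_j)$. Summing over $j$ and using the Cauchy--Schwarz inequality, we get $\norme{\gamma}_{L^2} \leq C\sqrt{\kappa(\eps)}$.

For the derivatives, (\ref{EQ:elliptic}) and (\ref{EQ:basic}) give $\norme{\gamma}_{\mC^{l+1,1/2}} \leq C_l(\norme{\gamma}^2_{\mC^{l,1/2}} + \norme{\gamma}_{L^2})$. Starting from Proposition \ref{PRO:induction}, we obtain $\norme{\gamma}_{\mC^{l,1/2}} \leq C_l\norme{\gamma}_{L^2}$ by induction on $l$.
\end{proof}

\begin{proposition}\label{PRO:s}
Set $s = H - \Id$, and let $A$ be a norm in (\ref{EQ:norms}). If $\norme{\eps}_{A'}$ is small enough, then
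$$
\norme{s}_{A+1} \leq C_A\left(\norme{\eps}_{A'} + \norme{\gamma}_A\right).
$$
\end{proposition}
\begin{proof}
Equation (\ref{EQ:HYM}) can be written
\begin{equation}\label{EQ:s}
\ii\Lambda_\eps\dbar_\gamma\partial_\gamma s = H(c_\eps\Id - K_\gamma) + \ii\Lambda_\eps(\dbar_\gamma s \wedge H^{-1}\partial_\gamma s).
\end{equation}
Let $D = \ii\Lambda_0\dbar_0\partial_0$. Since $\Pi s = 0$, the section $s$ is orthogonal to $\ker(D)$ by (\ref{EQ:kernel}).

\step{1}{A $\mC^1$ bound.}

Set $b = \norme{\eps}_{\mC^0} + \norme{\gamma}_{\mC^1} = \oo(1)$. We have $|c_\eps\Id - K_\gamma| \leq Cb$, and $H$ and $H^{-1}$ are uniformly bounded. Expanding (\ref{EQ:s}) therefore gives, pointwise,
$$
|Ds| \leq C\left(b + b|\nabla_0^2s| + |\nabla_0s|^2\right).
$$
Fix $p > 2n$. By (\ref{EQ:elliptic}) and the Gagliardo--Nirenberg inequality in (\ref{EQ:PGN}),
$$
\norme{s}_{L^p_2} \leq Cb + C\left(b + \norme{s}_{\mC^0}\right)\norme{s}_{L^p_2}.
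$$
Proposition \ref{PRO:uniform} allows us to absorb the last term, so $\norme{s}_{\mC^1} \leq C\norme{s}_{L^p_2} \leq Cb$.

\step{2}{Conclusion.}

Equation (\ref{EQ:s}) has the form
$$
Ds = \ii(\Lambda_0 - \Lambda_\eps)\dbar_0\partial_0s + \Phi(c_\eps - c_0,\eps,\gamma,\nabla_0\gamma,s,\nabla_0s),
$$
where $\Phi$ is a fixed smooth fibre-preserving map which vanishes on the zero section. By Step 1, all its arguments are $\oo(1)$ in $\mC^0$. Applying (\ref{EQ:elliptic}) and (\ref{EQ:Moser}) with $B = A'$, we find
$$
\norme{s}_{A+1} \leq C_A\left(\norme{\eps}_{A'}\norme{s}_{A+1} + \norme{\eps}_{A'} + \norme{\gamma}_A + \norme{s}_A\right).
$$
The embedding of $A + 1$ in $A$ is compact, so $\norme{s}_A \leq t\norme{s}_{A+1} + C_t\norme{s}_{\mC^0}$ for every $t > 0$. When $t$ and $\norme{\eps}_{A'}$ are small, both terms in $\norme{s}_{A+1}$ are absorbed on the left. Step 1 bounds the remaining term $\norme{s}_{\mC^0}$.
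\end{proof}

\subsection{Convergence of the connections and continuity}\label{SEC:conclusion}

Theorem \ref{THE:1} follows from Proposition \ref{PRO:graded}, the inequality (\ref{EQ:kappa}) and the next statement.

\begin{theorem}\label{THE:main}
For $\eps \in U$, the operator $\dbar_\eps = H^{1/2} \circ (\dbar_0 + \gamma) \circ H^{-1/2}$ is $\Theta_\eps$-HYM on $(E,h)$, and $(E,\dbar_\eps) \cong \Gr_{\Theta_\eps}(\E)$. For each norm $A$ in (\ref{EQ:norms}), if $\norme{\eps}_{A'}$ is small enough, then
$$
\norme{\dbar_\eps - \dbar_0}_A \leq C_A\left(\norme{\eps}_{A'} + \sqrt{\kappa(\eps)}\right),
$$
and likewise for $\partial_\eps - \partial_0$ and $\nabla_\eps - \nabla_0$.
\end{theorem}
\begin{proof}
The map $fH^{-1/2} : (E,\dbar_\eps,h) \rightarrow \V$ is a holomorphic isometry, which proves the first sentence. Next,
$$
\dbar_\eps - \dbar_0 = H^{1/2}\dbar_0(H^{-1/2}) + H^{1/2}\gamma H^{-1/2}
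$$
is a smooth function of $(s,\nabla_0s,\gamma)$ which vanishes at $0$. By (\ref{EQ:Moser}), its $A$ norm is at most $C_A(\norme{s}_{A+1} + \norme{\gamma}_A)$. Propositions \ref{PRO:s} and \ref{PRO:gamma} give the bound. Finally, $\partial_\eps - \partial_0 = -(\dbar_\eps - \dbar_0)^*$.
\end{proof}

Let $\mathcal{M}$ be the quotient of the space of integrable Dolbeault operators on $E$, with its $\mC^\infty$ topology, by the unitary gauge group of $(E,h)$. Here is the precise form of Theorem \ref{THE:2}.

\begin{theorem}\label{THE:continuity}
Let $\Theta$ range over the Gauduchon metrics for which $\E$ is semi-stable and sufficiently smooth. The $\Theta$-HYM operators $\dbar$ with $(E,\dbar) \cong \Gr_\Theta(\E)$ form a single point $\Gamma(\Theta)$ of $\mathcal{M}$, and $\Gamma$ is continuous for the $\mC^\infty$ topology on metrics.
\end{theorem}
\begin{proof}
The bundle $\Gr_\Theta(\E)$ is polystable and smoothly isomorphic to $E$, so $\Gamma$ is well defined by Proposition \ref{PRO:KH}. Take any $\Theta_0$ in its domain and any representative $\dbar_0$ of $\Gamma(\Theta_0)$. By Theorem \ref{THE:main} and (\ref{EQ:kappa}), the operator $\dbar_\eps$ represents $\Gamma(\Theta_\eps)$ and tends to $\dbar_0$ in $\mC^\infty$ when $\eps \rightarrow 0$ in $\mC^\infty$.
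\end{proof}

\subsection{The endpoint norms}

This subsection is not needed for the proofs above. It shows that the restrictions on $\alpha$ and $p$ in (\ref{EQ:norms}) are necessary. On smooth forms, the norms $\mC^k$ and $\mC^{k-1,1}$ are equivalent to $L^\infty_k$, so it is enough to consider Sobolev norms.

\begin{proposition}\label{PRO:endpoint}
Let $A = L^q_k$ and $A' = L^q_{k-1}$, with $k \geq 1$ and $q \in \{1,\infty\}$. There is a line bundle on a flat complex torus of dimension $2$ for which no family of connections has the three properties of Theorem \ref{THE:1}, even when $\Theta_\eps$ is restricted to K\"ahler metrics in the class of $\Theta_0$.
\end{proposition}
\begin{proof}
Let $X = (\C/(\Z + \ii\Z))^2$, with coordinates $z_j = x_j + \ii y_j$. Set $\omega_j = dx_j \wedge dy_j$, $\Delta_j = \partial_{x_j}^2 + \partial_{y_j}^2$, $\Delta = \Delta_1 + \Delta_2$ and $\Theta_0 = \omega_1 + \omega_2$. Let $\E$ be a Hermitian holomorphic line bundle with $\ii F_{\nabla_0} = 2\pi(\omega_1 - \omega_2)$. It is $\Theta_0$-HYM of degree $0$, and it is stable for every metric.

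Suppose that a family $(\nabla_\eps)$ exists. For a smooth real function $\psi$ and a small $t > 0$, take $\eps = t\chi$ with $\chi = \ii\partial\dbar\Delta\psi$, so that $[\eps] = 0$. Since $\dbar_\eps$ is gauge equivalent to $\dbar_0$, we have
$$
d(\nabla_\eps - \nabla_0) = F_{\nabla_\eps} - F_{\nabla_0} = 2\pi t\,\partial\dbar v_t
$$
for a real function $v_t$ of mean zero. The HYM equation becomes
$$
\ii\partial\dbar v_t \wedge (\Theta_0 + t\chi) = (\omega_2 - \omega_1) \wedge \chi.
$$
At $t = 0$ it reads $\Delta v_0 = (\Delta_1 - \Delta_2)\Delta\psi$. By (\ref{EQ:elliptic}), $v_t \rightarrow (\Delta_1 - \Delta_2)\psi$ in $\mC^\infty$ as $t \rightarrow 0$. The assumed bound gives $\norme{\partial\dbar v_t}_{A'} \leq C\norme{\chi}_{A'}$ for small $t$, with $C$ independent of $\psi$. In the limit,
$$
\norme{R\psi}_{L^q} \leq C\norme{\Delta\psi}_{L^q_{k+1}}, \qquad R = \partial_{x_1}^{k-1}\Delta_1(\Delta_1 - \Delta_2).
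$$
Apply this to $\psi(\lambda\,\cdot)$, where $\psi \in \mC_c^\infty(\R^4)$, and let $\lambda \rightarrow +\infty$. Only the terms of order $k + 3$ survive, so
$$
\norme{R\psi}_{L^q(\R^4)} \leq C\sum_{|I| = k+1}\norme{\partial^I\Delta\psi}_{L^q(\R^4)}.
$$
Such an inequality between homogeneous constant coefficient operators of the same order forces the operator on the left to be a linear combination of those on the right. This is due to Ornstein \cite{Orn} for $q = 1$, and to de Leeuw and Mirkil \cite{dLM} for $q = \infty$. But at the complex covector $dx_1 + \ii\,dx_2$, the symbol of $\Delta$ vanishes and that of $R$ does not, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bru} L. Bruasse, \textit{Harder--Narasimhan filtration on non K\"ahler manifolds}, Internat. J. Math. 12 (2001), 579--594.

\bibitem{BS} N. Buchdahl and G. Schumacher, \textit{Polystability and the Hitchin--Kobayashi correspondence}, arXiv:2002.03548.

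\bibitem{CT} A. Clarke and C. Tipler, \textit{Semi-stability and local wall-crossing for hermitian Yang--Mills connections}, arXiv:2304.05245.

\bibitem{dLM} K. de Leeuw and H. Mirkil, \textit{A priori estimates for differential operators in $L_\infty$ norm}, Illinois J. Math. 8 (1964), 112--124.

\bibitem{Del24} R. Delloque, \textit{Continuity of HYM connections with respect to metric variations}, arXiv:2403.16814.

\bibitem{Del25} R. Delloque, \textit{Perturbations of a vector bundle whose curvature form solves a polynomial equation}, arXiv:2507.01534.

\bibitem{Dem} J.-P. Demailly, \textit{Complex analytic and differential geometry}, online book, 2012.

\bibitem{Don83} S. K. Donaldson, \textit{A new proof of a theorem of Narasimhan and Seshadri}, J. Differential Geom. 18 (1983), 269--277.

\bibitem{Don85} S. K. Donaldson, \textit{Anti self-dual Yang--Mills connections over complex algebraic surfaces and stable vector bundles}, Proc. London Math. Soc. 50 (1985), 1--26.

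\bibitem{Kle} N. Klemyatin, \textit{Limiting properties of Hermitian-Einstein metrics under variation of the K\"ahler class}, arXiv:2611.03025.

\bibitem{Kob} S. Kobayashi, \textit{Differential geometry of complex vector bundles}, Princeton University Press, 1987.

\bibitem{LY} J. Li and S.-T. Yau, \textit{Hermitian-Yang-Mills connection on non-K\"ahler manifolds}, in Mathematical aspects of string theory, World Scientific, 1987, 560--573.

\bibitem{LT} M. L\"ubke and A. Teleman, \textit{The Kobayashi--Hitchin correspondence}, World Scientific, 1995.

\bibitem{Mic} M. L. Michelsohn, \textit{On the existence of special metrics in complex geometry}, Acta Math. 149 (1982), 261--295.

\bibitem{Orn} D. Ornstein, \textit{A non-inequality for differential operators in the $L_1$ norm}, Arch. Rational Mech. Anal. 11 (1962), 40--49.

\bibitem{ST} L. M. Sektnan and C. Tipler, \textit{Hermitian Yang--Mills connections on pullback bundles}, arXiv:2006.06453.

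\bibitem{Sim} C. T. Simpson, \textit{Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization}, J. Amer. Math. Soc. 1 (1988), 867--918.

\bibitem{Tay} M. E. Taylor, \textit{Partial differential equations III: Nonlinear equations}, second edition, Springer, 2011.

\bibitem{UY} K. Uhlenbeck and S.-T. Yau, \textit{On the existence of Hermitian-Yang-Mills connections in stable vector bundles}, Comm. Pure Appl. Math. 39 (1986), S257--S293.

\end{thebibliography}

\end{document}
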